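\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\LCM}{\operatorname{LCM}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}

\title{The Erd\H{o}s--Stein problem in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest number of pairwise disjoint cosets with distinct
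indices at most $x$, taken over all groups, is
$x\exp(-(1+o(1))\sqrt{\log x\log\log x})$. We also find the sharp exponent
when each element may lie in up to $h$ of the cosets, for
$\log h=O(\sqrt{\log x\log\log x})$.
\end{abstract}

\maketitle

\section{Introduction}

A system of cosets in a group $G$ is a finite family
\[
 A_i=g_iH_i, \qquad i\in I,
\]
where each subgroup $H_i$ has finite index $n_i$. We call the system distinct
if no two of the $n_i$ are equal. Erd\H{o}s and Stein conjectured that a
distinct system of pairwise disjoint cosets in $\zed$ has only $o(x)$ members
of index at most $x$. Erd\H{o}s and Szemer\'edi \cite{ES68} proved this, and
the problem became that of finding the true order of the maximum. Write
\[
 L=L(x)=\exp\left(\sqrt{\log x\log\log x}\right).
\]
Croot \cite{Cr03} placed the maximum between $xL^{-\sqrt2+o(1)}$ and
$xL^{-1/6+o(1)}$, and Chen \cite{C05} replaced $1/6$ by $1/2$. De la
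Bret\`eche, Ford and Vandehey \cite{BFV13} obtained the bounds $xL^{-1+o(1)}$
and $xL^{-\sqrt3/2+o(1)}$ and conjectured that the first is the truth. Their
conjecture was confirmed in 2026, see \cite{Bl} and the account in
\cite{FS26}.

Much less is known when $\zed$ is replaced by an arbitrary group. Herzog and
Sch\"onheim \cite{HS74} conjectured that a distinct system of two or more
cosets is never a partition. This has been proved for subnormal subgroups by
Sun \cite{S04}, for simple and symmetric groups by Garonzi and Margolis
\cite{GM25}, for solvable groups by Menon \cite{Me26b}, and for almost simple
groups by Owens and Hart \cite{OH26}. Duan, Ge, Wang, Wang and Xue
\cite{DGWWX26} have carried Hough's minimum modulus theorem \cite{H15} over to
nilpotent groups. For the Erd\H{o}s--Stein problem we know of no earlier proof
even of the bound $o(x)$ in all groups. We solve that problem with the same
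exponent as in the integers.

\begin{theorem}\label{main_theorem}
The largest number of pairwise disjoint cosets with distinct indices at most
$x$, taken over all groups, is $xL^{-1+o(1)}$. The supremum of
$\sum_{n_i>x}1/n_i$ over all distinct systems of pairwise disjoint cosets, in
all groups, is $L^{-1+o(1)}$.
\end{theorem}

Disjointness can be relaxed a long way. Say that a system has \emph{overlap at
most $h$} if no element lies in more than $h$ of its members. Let $f(x,h)$ be
the largest size of a distinct system, in any group, with indices at most $x$
and overlap at most $h$. Let $f_\zed(x,h)$ be the same maximum for $G=\zed$.

\begin{theorem}\label{overlap_theorem}
Fix $b\geq0$ and put $c(b)=\sqrt{1+b^2}-b$. If $h=h(x)$ is a positive integer
with $h=L^{b+o(1)}$, then both $f(x,h)$ and $f_\zed(x,h)$ are
\[
 xL^{-c(b)+o(1)}.
\]
\end{theorem}

\noindent
For $b>0$ this appears to be new even in the integers.

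The method also controls the primes which divide the indices. Let $P(n)$ be
the largest prime factor of $n$, with $P(1)=1$.

\begin{theorem}\label{prime_theorem}
Let $\eps>0$ and $z\geq2$. In any group, a distinct system with overlap at
most $h$ satisfies
\[
 \sum_{P(n_i)>z}\frac1{n_i}\ll_\eps hz^{-1+\eps}.
\]
\end{theorem}

\noindent
A single coset of prime index shows that the exponent $-1$ cannot be improved.
Theorem \ref{prime_theorem} is a density version, for all groups, of
Burshtein's conjecture that the primes occurring in a partition are bounded in
terms of the multiplicity of the indices, see \cite{S04}. We do not prove that
conjecture for all groups, nor the conjecture of Herzog and Sch\"onheim. Our
upper bounds depend on the classification of finite simple groups, through the
published results listed in Appendix \ref{primitive_appendix}.

\section{Set-up}

The intersection of all conjugates of the $H_i$ is a normal subgroup of finite
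index. Dividing by it changes neither the indices nor the overlap, so in
proving upper bounds we take $G$ to be finite. We write $\E_g$ for the average
over $g\in G$. An integer $n$ is $z$-smooth if $P(n)\leq z$, and $\Omega_z(n)$
is the number of its prime factors exceeding $z$, counted with multiplicity.

In $\zed$, the Chinese Remainder Theorem lets one examine a system one prime
at a time, in any order. The general problem cannot be reduced to this case,
since Menon \cite{Me26a} has found disjoint cosets whose indices are not the
moduli of disjoint progressions. In solvable groups there is a substitute:
Sun \cite{S04} showed that $\bigcup A_i$ has density at least that of
$\bigcup n_i\zed$. This too fails in general. If $u,v,uv\in\Alt(5)$ have
orders $2,3,5$, then
\[
 \langle u\rangle\cup u\langle v\rangle\cup\langle uv\rangle
\]
has $7$ elements, whereas $8$ residues modulo $60$ are divisible by one of
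$30,20,12$.

We will let the finite simple groups, including those of prime order, take the
place of the primes. The \emph{degree} $\deg T$ of a finite simple group $T$ is
the least index of a proper subgroup. Thus the cyclic group $C_p$ has degree
$p$. Since $T$ embeds in $\Sym(\deg T)$, the integer $|T|$ is
$(\deg T)$-smooth.

Let $\cE(T)$ be the set of degrees $e>1$ of finite primitive permutation
groups $\Gamma$ such that
\begin{equation}\label{primitive_condition}
\begin{gathered}
 \text{every simple quotient of $\Gamma$ is isomorphic to $T$, and}\\
 \text{every composition factor of $\Gamma$ has degree at most $\deg T$.}
\end{gathered}
\end{equation}
The union of these sets contains every integer $n\geq5$, because of $\Alt(n)$.
Each one separately is so thin that it behaves like a single prime of size
$\deg T$.

\begin{theorem}[Degrees of primitive groups]\label{degree_theorem}
Every element of $\cE(T)$ is at least $\deg T$. For each $\eps>0$ there is
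$D_0(\eps)$ such that, whenever $\deg T\geq D_0(\eps)$ and $Y\geq1$,
\[
 |\cE(T)\cap[1,Y]|\leq Y^\eps.
\]
\end{theorem}

The proof is deferred to Appendix \ref{primitive_appendix}. From Theorem
\ref{degree_theorem} we obtain the following inequality, which is the only
property of cosets used in our upper bounds.

\begin{theorem}\label{weighted_theorem}
For each $0<\eps<1/10$ there is $z_0(\eps)$ with the following property. If
$z_0(\eps)\leq z\leq Z$ and $1\leq\theta\leq z^\eps$, then every distinct
system with overlap at most $h$ satisfies
\begin{equation}\label{weighted_bound}
 \sum_{z<P(n_i)\leq Z}\frac{\theta^{\Omega_z(n_i)}}{n_i}
 \leq hz^{-1+4\eps}(\log Z)^{3\theta}.
\end{equation}
\end{theorem}

The purpose of the weight is to let two savings multiply. An index with $k$
prime factors above $z$ costs a factor $\theta^{-k}$, because such integers are
rare. It costs a further factor of about $h/z$ because the overlap is bounded.

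\begin{proof}[Deduction of Theorem \ref{prime_theorem}]
We may assume that $\eps<1/2$. Since $\sum_i1/n_i\leq h$, we may also assume
that $z\geq z_0(\eps/5)$. Put $z_j=z^{2^j}$ and apply \eqref{weighted_bound} to
each range $(z_j,z_{j+1}]$, with $\theta=1$ and with $\eps/5$ in place of
$\eps$. This gives
\[
 \sum_{P(n_i)>z}\frac1{n_i}
 \leq h\sum_{j\geq0}z_j^{-1+4\eps/5}(2\log z_j)^3\ll_\eps hz^{-1+\eps}.
 \qedhere
\]
\end{proof}

\section{Overview of argument}

In this section we reduce Theorem \ref{weighted_theorem} to a statement about
a single fiber. Fix a system and parameters as in that theorem, with
$z_0(\eps)$ sufficiently large. After discarding the other cosets we may assume
that
\[
 z<P(n_i)\leq Z\qquad\text{for all } i\in I.
\]

Let $w$ be the completely multiplicative function with
\[
 w(p)=\begin{cases}1/p,&p\leq z,\\ \theta/p,&z<p\leq Z,\\ 0,&p>Z.\end{cases}
\]
The left side of \eqref{weighted_bound} is $\sum_iw(n_i)$. We have
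$w(n)\leq n^{-1+\eps}$ for all $n$, and $w(p)\leq1/2$ for all primes $p$. By
Mertens' estimate,
\begin{equation}\label{Xi_bound}
 \Xi:=\sum_{n\geq1}w(n)=\prod_p\frac1{1-w(p)}
 \leq\exp\Biggl(2\theta\sum_{p\leq Z}\frac1p\Biggr)\leq(\log Z)^{3\theta}.
\end{equation}

Let $\cC$ be the class of finite groups whose composition factors lie in some
prescribed set of simple groups. By the Jordan--H\"older theorem, $\cC$ is
closed under normal subgroups, quotients and extensions. If $G/M$ and $G/M'$
lie in $\cC$ then so does $G/(M\cap M')$, because $M/(M\cap M')\cong MM'/M'$.
Hence every finite group has a smallest normal subgroup with quotient in $\cC$.
We call it the $\cC$-residual. It is a characteristic subgroup.

Let $\cC_0$ consist of the groups whose composition factors all have degree at
most $z$, and let $N$ be the $\cC_0$-residual of $G$. We refer to the cosets of
$N$ as \emph{fibers}. Each index factors as
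\[
 n_i=m_iq_i,\qquad m_i=[G:H_iN],\qquad q_i=[N:H_i\cap N].
\]
Here $m_i$ divides $|G/N|$, so it is $z$-smooth. It follows that $q_i>1$ and
that $w(n_i)=w(q_i)/m_i$. We stress that $q_i$ may have small prime factors as
well as large ones.

For $q\geq1$ and $g\in G$ put
\[
 F_q(g)=|\{i\in I: q_i=q,\ g\in A_iN\}|.
\]
The set $A_iN$ is the union of the fibers which meet $A_i$. It is a coset of
$H_iN$, and therefore
\begin{equation}\label{fiber_identity}
 \sum_{i\in I}w(n_i)=\E_g\sum_{q\geq1}w(q)F_q(g).
\end{equation}
We estimate this by showing that $F_q(g)$ is seldom large and seldom non-zero.

The first statement comes from distinctness. It is the moment estimate for the
number of congruences in a fiber used by Hough \cite{H15} and by Hough and
Nielsen \cite{HN19}, taken here with the uniform measure.

\begin{lemma}\label{moment_lemma}
For all integers $s,q\geq1$ we have $\E_gF_q(g)^s\leq\beta_s^s$, where
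\[
 \beta_s^s=\prod_{p\leq z}\sum_{j\geq0}\frac{(j+1)^s-j^s}{p^j}
 \ll_s(\log z)^{2^s-1}.
\]
\end{lemma}

\begin{proof}
An intersection of left cosets is either empty or a coset of the intersection
of the subgroups. In the second case its index is a common multiple of their
indices. As $i$ runs over those members with $q_i=q$, the numbers $m_i$ are
distinct and $z$-smooth. Expanding the power gives
\[
 \E_gF_q(g)^s\leq\sum_{d_1,\dots,d_s\ z\text{-smooth}}
 \frac1{\LCM(d_1,\dots,d_s)}.
\]
There are $(j+1)^s-j^s$ tuples of $s$ non-negative exponents with maximum $j$,
so the sum is $\beta_s^s$. Its factor at $p$ is $1+(2^s-1)/p+O_s(p^{-2})$, and
Mertens' estimate finishes the proof.
\end{proof}

The second statement comes from the bound on the overlap, and it holds in every
fiber. Let $\cQ_g=\{q:F_q(g)>0\}$.

\begin{proposition}\label{fiber_proposition}
For every $g\in G$,
\[
 \sum_{q\in\cQ_g}w(q)\leq4hz^{-1+2\eps}\,\Xi.
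\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{weighted_theorem}]
Let $s=\lceil1/\eps\rceil$. Apply H\"older's inequality to
\eqref{fiber_identity}, in $g$ and $q$ together, to obtain
\begin{align*}
 \sum_{i\in I}w(n_i)
 &\leq\Biggl(\E_g\sum_{q\in\cQ_g}w(q)\Biggr)^{1-1/s}
      \Biggl(\sum_{q\geq1}w(q)\,\E_gF_q(g)^s\Biggr)^{1/s}\\
 &\leq\left(4hz^{-1+2\eps}\right)^{1-1/s}\beta_s\,\Xi
 \leq4\beta_s\,hz^{-1+3\eps}\,\Xi.
\end{align*}
By Lemma \ref{moment_lemma} we have $4\beta_s\leq z^\eps$ once $z_0(\eps)$ is
large. Now use \eqref{Xi_bound}.
\end{proof}

Proposition \ref{fiber_proposition} is proved in Section \ref{fiber_section}.
Section \ref{construction_section} gives the lower bound in Theorem
\ref{overlap_theorem}. Section \ref{asymptotic_section} derives the upper bound
from Theorem \ref{weighted_theorem} and completes the proof of Theorem
\ref{main_theorem}.

\section{Levels and the weight of a fiber}\label{fiber_section}

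List the isomorphism types of the composition factors of $G$ of degree greater
than $z$ as $T_1,\dots,T_J$, so that
\[
 z<\deg T_1\leq\deg T_2\leq\dots\leq\deg T_J.
\]
Let $\cC_j$ consist of the groups each of whose composition factors either has
degree at most $z$ or is one of $T_1,\dots,T_j$. Let $N_j$ be the
$\cC_j$-residual of $G$. Then
\[
 N=N_0\geq N_1\geq\dots\geq N_J=1.
\]
The index of $H_i$ at \emph{level} $j$, and the set of levels which it uses,
are defined by
\[
 t_{ij}=[N_{j-1}:(H_i\cap N_{j-1})N_j],\qquad
 \Lambda_i=\{1\leq j\leq J:t_{ij}>1\}.
\]
Since $[N_{j-1}:H_i\cap N_{j-1}]=t_{ij}[N_j:H_i\cap N_j]$, we have
\begin{equation}\label{level_product}
 q_i=\prod_{j=1}^Jt_{ij}.
\end{equation}
In particular each $\Lambda_i$ is non-empty.

The next lemma extracts a divisor of the index from a primitive quotient. Menon
\cite{Me26b} uses this device in solvable groups, for the subgroup generated by
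the $p$-elements with $p$ the largest prime.

\begin{lemma}\label{divisor_lemma}
If $j\in\Lambda_i$, then $t_{ij}$ is divisible by an element of $\cE(T_j)$.
\end{lemma}

\begin{proof}
Let $M$ be the $\cC_{j-1}$-residual of $N_{j-1}$. It is characteristic in
$N_{j-1}$, hence normal in $G$, and $G/M\in\cC_{j-1}$. By the minimality of
$N_{j-1}$ we have $M=N_{j-1}$. Thus no simple quotient of $N_{j-1}$ lies in
$\cC_{j-1}$. On the other hand $N_{j-1}/N_j\in\cC_j$. So every simple quotient
of $N_{j-1}/N_j$ is isomorphic to $T_j$, and all its composition factors have
degree at most $\deg T_j$.

Choose a maximal subgroup of $N_{j-1}/N_j$ which contains the proper subgroup
$(H_i\cap N_{j-1})N_j/N_j$. Its index $e$ divides $t_{ij}$. The group induced
on its cosets is primitive of degree $e$ and is a quotient of $N_{j-1}/N_j$, so
it satisfies \eqref{primitive_condition} with $T=T_j$.
\end{proof}

Cosets which use different levels behave like congruences to coprime moduli.

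\begin{lemma}\label{meeting_lemma}
Let $I'\subset I$. Suppose that every $A_i$, $i\in I'$, meets the fiber $gN$,
and that the sets $\Lambda_i$, $i\in I'$, are pairwise disjoint. Then
$\bigcap_{i\in I'}A_i\neq\emptyset$. Consequently $|I'|\leq h$.
\end{lemma}

\begin{proof}
We find, by induction on $j$, a coset $B_j$ of $N_j$ which meets every $A_i$
with $i\in I'$. Take $B_0=gN$, and suppose that $B_{j-1}$ has been found. If
$j\notin\Lambda_i$ and $u\in A_i\cap B_{j-1}$, then
\[
 (A_i\cap B_{j-1})N_j=u(H_i\cap N_{j-1})N_j=B_{j-1},
\]
so $A_i$ meets every coset of $N_j$ inside $B_{j-1}$. At most one $i\in I'$ has
$j\in\Lambda_i$. If there is one, let $B_j\subset B_{j-1}$ be a coset of $N_j$
which meets that $A_i$. Otherwise choose $B_j\subset B_{j-1}$ arbitrarily. At
the last step $B_J$ is a single point.
\end{proof}

\subsection{A random integer}
Let $W$ be the random positive integer with $\Prob(W=n)=w(n)/\Xi$. Its
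valuations $v_p(W)$ are independent, and $\Prob(d\mid W)=w(d)$ for every $d$.
Let $W_1,\dots,W_J$ be further independent copies of $W$.

The indices at different levels need not be coprime. The following lemma shows
that, for an upper bound, we may treat them as if they were. It is an
inequality of van den Berg--Kesten type \cite{BK85}, and is closely related to
the abelian case of Sun's bound for unions of cosets \cite{S04}.

\begin{lemma}\label{decoupling_lemma}
Let $I'$ be finite, and let $e_{ij}$ be positive integers for $i\in I'$ and
$1\leq j\leq J$. Then
\[
 \Prob\Biggl(\exists i\in I':\ \prod_{j=1}^Je_{ij}\ \Big|\ W\Biggr)
 \leq\Prob\left(\exists i\in I':\ e_{ij}\mid W_j\text{ for all }j\right).
\]
\end{lemma}

\begin{proof}
For a prime $p$ consider the events
\[
 U_{i,p}=\Bigl\{v_p(W)\geq\sum_jv_p(e_{ij})\Bigr\},\qquad
 V_{i,p}=\{v_p(W_j)\geq v_p(e_{ij})\text{ for all }j\}.
\]
They have the same probability, because $w$ is completely multiplicative. The
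two events in the lemma are $\bigcup_i\bigcap_pU_{i,p}$ and
$\bigcup_i\bigcap_pV_{i,p}$, where $p$ runs over the finitely many primes
dividing some $e_{ij}$. We pass from the first to the second one prime at a
time, replacing $U_{i,p}$ by $V_{i,p}$ for all $i$ at once.

At the step for $p$, condition on the valuations of $W,W_1,\dots,W_J$ at all
other primes. Let $I''$ be the set of $i$ whose current conditions at those
primes hold. If $I''$ is empty there is nothing to check. Otherwise, since the
events $U_{i,p}$ are nested,
\[
 \Prob\Biggl(\bigcup_{i\in I''}U_{i,p}\Biggr)
 =\max_{i\in I''}\Prob(U_{i,p})
 =\max_{i\in I''}\Prob(V_{i,p})
 \leq\Prob\Biggl(\bigcup_{i\in I''}V_{i,p}\Biggr).
\]
So no step decreases the probability.
\end{proof}

We also need a standard bound of Erd\H{o}s--Ko--Rado type for product measures.

\begin{lemma}\label{matching_lemma}
Let $\mathscr{F}$ be a family of non-empty subsets of $\{1,\dots,J\}$ with no
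$h+1$ pairwise disjoint members. Let $X$ be a random set which contains each
$j$ independently, with probability at most $\pi$, where $0<\pi\leq1$. Then $X$
contains a member of $\mathscr{F}$ with probability at most $2h\pi$.
\end{lemma}

\begin{proof}
Let $k=\lfloor1/\pi\rfloor\geq1/(2\pi)$, and color $1,\dots,J$ independently
and uniformly with $k$ colors. At most $h$ color classes contain a member of
$\mathscr{F}$. By symmetry, the first class does so with probability at most
$h/k$. That class contains each $j$ independently with probability
$1/k\geq\pi$, so it can be coupled with $X$ in such a way as to contain $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fiber_proposition}]
Let $I_g=\{i\in I:g\in A_iN\}$. For $i\in I_g$ and $j\in\Lambda_i$, use Lemma
\ref{divisor_lemma} to choose $e_{ij}\in\cE(T_j)$ dividing $t_{ij}$. For
$j\notin\Lambda_i$ put $e_{ij}=1$. By \eqref{level_product},
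$\prod_je_{ij}$ divides $q_i$. Define
\[
 X=\{j:\ W_j\text{ is divisible by some element of }\cE(T_j)\}.
\]
Lemma \ref{decoupling_lemma} gives
\[
 \frac1\Xi\sum_{q\in\cQ_g}w(q)=\Prob(W\in\cQ_g)
 \leq\Prob\Biggl(\exists i\in I_g:\ \prod_je_{ij}\ \Big|\ W\Biggr)
 \leq\Prob(\exists i\in I_g:\ \Lambda_i\subset X).
\]
The events $j\in X$ are independent. Since $\deg T_j>z\geq D_0(\eps)$, Theorem
\ref{degree_theorem} and partial summation show that
\[
 \Prob(j\in X)\leq\sum_{e\in\cE(T_j)}e^{-1+\eps}
 \leq\int_z^\infty Y^{-2+2\eps}\,dY\leq2z^{-1+2\eps}.
\]
By Lemma \ref{meeting_lemma}, the family $\{\Lambda_i:i\in I_g\}$ has no $h+1$
pairwise disjoint members. The result follows from Lemma \ref{matching_lemma}
with $\pi=2z^{-1+2\eps}$.
\end{proof}

\section{Explicit construction in the integers}\label{construction_section}

In this section and the next, $x\to\infty$ and
\[
 \lambda=\log L,\qquad \theta=\frac{\sqrt{\log x}}{\log\log x}.
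\]
These satisfy
\begin{equation}\label{parameters}
 \log\theta\sim\log\lambda,\qquad
 \log\theta\,\log x\sim\frac{\lambda^2}2,\qquad
 (\log x)^{\theta}=L^{o(1)}.
\end{equation}
The function $c(b)$ is continuous, and $c=c(b)$ is the positive root of
\begin{equation}\label{quadratic}
 1-c^2=2bc.
\end{equation}

For the lower bound in Theorem \ref{overlap_theorem} we use chains of primes in
which the residue modulo each prime records the next prime. This is the
construction of \cite{ES68}, \cite{Cr03} and \cite{BFV13}, except that the
first prime is allowed to take up to $h$ values.

Let $h=L^{b+o(1)}$. Fix $b'>b$ and put $c'=c(b')$ and
$K=\lfloor c'\lambda/\log\theta\rfloor$. Let $y_k=y_1\theta^{k-1}$ for
$1\leq k\leq K$, with $y_1$ chosen so that $y_1\cdots y_K=x$. By
\eqref{parameters} and \eqref{quadratic},
\[
 \log y_1=\frac{\log x}K-\frac{K-1}2\log\theta
 =\left(\frac1{2c'}-\frac{c'}2+o(1)\right)\lambda=(b'+o(1))\lambda.
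\]
Hence $\log y_k\asymp\lambda$ uniformly in $k$.

Let $\cP_k$ be the set of primes in $(y_k/2,y_k]$. For large $x$ these sets are
pairwise disjoint, and the prime number theorem gives
\[
 \frac{y_k}{4\log y_k}\leq|\cP_k|\leq\frac{y_k}{\log y_k}.
\]
In particular $|\cP_1|\geq h$, and we shrink $\cP_1$ to have exactly $h$
elements. Since $\theta=o(\lambda)$, we also have $|\cP_{k+1}|\leq y_k/2$ for
$k<K$. So there are injections $\iota_k:\cP_{k+1}\to\zed\cap[1,y_k/2]$.

To each $(p_1,\dots,p_K)\in\cP_1\times\dots\times\cP_K$ attach the residue
class modulo $p_1\cdots p_K$ given by
\[
 r\equiv\iota_k(p_{k+1})\bmod p_k\quad(1\leq k<K),\qquad r\equiv0\bmod p_K.
\]
The moduli are distinct and at most $x$. The values of $\iota_k$ are distinct
modulo $p_k$, because $p_k>y_k/2$. Thus, if an integer $r$ lies in the class,
then $r$ and $p_1$ determine $p_2,\dots,p_K$ in turn. The overlap is therefore
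at most $|\cP_1|=h$. Counting the classes, we find
\[
 f_\zed(x,h)\geq h\prod_{k=2}^K\frac{y_k}{4\log y_k}
 =\frac{hx}{y_1}\,\theta^{-(1+o(1))K}=xL^{b-b'-c'+o(1)}.
\]
Letting $b'$ decrease to $b$ gives
\begin{equation}\label{lower_bound}
 f(x,h)\geq f_\zed(x,h)\geq xL^{-c(b)+o(1)}.
\end{equation}

\section{Asymptotic estimates}\label{asymptotic_section}

We now prove the matching upper bound. Because $c(b)$ is continuous, we may
increase $b$ slightly. It therefore suffices to show that
$f(x,h)\leq xL^{-c(b)+o(1)}$ when $b>0$ is fixed and $h\leq L^b$. Put
\[
 c=c(b),\qquad a=b+c,\qquad y=L^b,\qquad
 K=\left\lceil\frac{c\lambda}{\log\theta}\right\rceil,
\]
and
\[
 z_k=\max\left(y,L^a\theta^{-k}\right),\qquad1\leq k\leq K.
\]
Then $z_k=L^a\theta^{-k}$ for $k<K$, while $z_K=y$. Also $K=L^{o(1)}$.

Call an integer $n\leq x$ \emph{heavy} if $\Omega_{z_k}(n)\geq k$ for some
$1\leq k\leq K$, and \emph{light} otherwise. We show that a system has few
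heavy indices, and that there are few light integers altogether.

Take a distinct system with indices at most $x$ and overlap at most $h$, and
fix $0<\eps<1/10$. For large $x$, Theorem \ref{weighted_theorem} applies with
$z=z_k$ and $Z=x$ for every $k$, since $L^b\leq z_k\leq L^a$. As
$\theta^kz_k\geq L^a$, it gives
\[
 |\{i:\Omega_{z_k}(n_i)\geq k\}|
 \leq x\theta^{-k}hz_k^{-1+4\eps}(\log x)^{3\theta}
 \leq xL^{b-a+4a\eps+o(1)}.
\]
Sum over $k$ and let $\eps$ tend to $0$. The number of heavy indices is then at
most $xL^{-c+o(1)}$, uniformly in the group and the system.

A light integer has $k$ prime factors greater than $y$, for some $0\leq k<K$,
and the $j$th largest of them is at most $z_j$. It can thus be written as $mu$,
where $m$ is $y$-smooth, $u$ is a product of $k$ primes in $(y,x]$, and
$u\leq z_1\cdots z_k$. We count these by Rankin's method, with
\[
 \alpha=\frac{\log\theta}{\log y}=o(1).
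\]
For a given $k$, their number is at most
\begin{equation}\label{rankin}
 \sum_{m,u}\left(\frac x{mu}\right)^{1-\alpha}
 \leq x^{1-\alpha}(z_1\cdots z_k)^\alpha
 \sum_m\frac1{m^{1-\alpha}}\sum_u\frac1u.
\end{equation}
We have $p^\alpha\leq\theta$ for $p\leq y$. Hence, by Mertens' estimate and
\eqref{parameters},
\begin{align*}
 \sum_m\frac1{m^{1-\alpha}}&=\prod_{p\leq y}\left(1-p^{\alpha-1}\right)^{-1}
 \leq(\log x)^{O(\theta)}=L^{o(1)},\\
 \sum_u\frac1u&\leq\theta^{-k}\prod_{y<p\leq x}\left(1-\frac\theta p\right)^{-1}
 \leq\theta^{-k}L^{o(1)}.
\end{align*}
Write $\theta^k=L^t$. Then
\[
 \alpha\log(z_1\cdots z_k)
 \leq\frac{\log\theta}{b\lambda}\left(ka\lambda-\frac{k^2}2\log\theta\right)
 =\frac{2at-t^2}{2b}\,\lambda,
 \qquad
 \alpha\log x\sim\frac\lambda{2b}.
\]
So \eqref{rankin} is at most $xL^{-\phi(t)+o(1)}$, uniformly in $k$, where by
\eqref{quadratic}
\[
 \phi(t)=t+\frac{1-2at+t^2}{2b}=\frac{1-2ct+t^2}{2b}
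 =c+\frac{(t-c)^2}{2b}\geq c.
\]
Summing over $k$, there are at most $xL^{-c+o(1)}$ light integers. Each is the
index of at most one coset of the system. Thus $f(x,h)\leq xL^{-c+o(1)}$, which
together with \eqref{lower_bound} proves Theorem \ref{overlap_theorem}.

\begin{proof}[Deduction of Theorem \ref{main_theorem}]
The first assertion is the case $h=1$, $b=0$ of Theorem \ref{overlap_theorem}.
For the second, fix $0<\delta<1/2$. When $x$ is large and $t\geq x$,
\[
 f(t,1)\leq tL(t)^{-1+\delta}\leq\frac{tL(x)^{-1+2\delta}}{(\log t)^2}.
\]
Therefore every distinct system of disjoint cosets satisfies
\[
 \sum_{n_i>x}\frac1{n_i}\leq\sum_{j\geq1}\frac{f(2^jx,1)}{2^{j-1}x}
 \ll L^{-1+2\delta}.
\]
In the other direction, let $x'=xL^2$, so that $L(x')=L^{1+o(1)}$. By
\eqref{lower_bound} there is a distinct system of $xL^{1+o(1)}$ disjoint
residue classes with moduli at most $x'$. At most $x$ of these moduli are less
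than or equal to $x$, so the others have reciprocal sum at least
$L^{-1+o(1)}$.
\end{proof}

\appendix

\section{Degrees of primitive groups}\label{primitive_appendix}

Here we prove Theorem \ref{degree_theorem}. We use the following published
results, in which $S$ is a non-abelian finite simple group and the implied
constants are absolute.

\begin{enumerate}
\item[(A)] If a primitive group of degree $e$ has a minimal normal subgroup
isomorphic to $S^k$, then $e=e_0^\ell$ for some integers $e_0\geq2$ and
$\ell\geq k/2$. This is read off from the degrees in the O'Nan--Scott theorem
\cite{LPS88}.

\item[(B)] If $S$ acts primitively with degree $e>1$, then either $S=\Alt(m)$
and $e=\binom mk$ for some $1\leq k\leq m/2$, or $\log|S|\ll(\log e)^2$. This
is contained in Mar\'oti's theorem \cite[Theorem 1.1]{M02}.

\item[(C)] The group $S$ has $O((\log|S|)^3)$ conjugacy classes of maximal
subgroups. This is due to Guralnick, Larsen and Tiep \cite{GLT12}.

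\item[(D)] The group $\Out(S)$ is solvable and has order $O(\log|S|)$. Its
order is at most $4$ if $S$ is alternating. See the tables in \cite{ATLAS}.

\item[(E)] For each $k$ there is $J(k)$ such that, for every prime $r$, every
non-abelian composition factor of a subgroup of $\GL_k(r)$ either has order at
most $J(k)$ or is of Lie type in characteristic $r$. This follows from the
theorem of Larsen and Pink \cite[Theorem 0.2]{LP11}.
\end{enumerate}

We also need an elementary observation.

\begin{lemma}\label{quotient_lemma}
If a simple group $T$ is a quotient of a subgroup of $\Sym(e)$, then
$\deg T\leq e$.
\end{lemma}

\begin{proof}
Let $\Gamma_0\leq\Sym(e)$ map onto $T$, and let $\Gamma_j$ be the subgroup
fixing each of $1,\dots,j$. Then $[\Gamma_{j-1}:\Gamma_j]\leq e$ and
$\Gamma_e=1$. The first $\Gamma_j$ which does not map onto $T$ has as its image
a proper subgroup of index at most $e$.
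\end{proof}

\begin{proof}[Proof of Theorem \ref{degree_theorem}]
Write $D=\deg T$. A non-trivial finite group has a simple quotient, so Lemma
\ref{quotient_lemma} gives $e\geq D$ for all $e\in\cE(T)$. For the second
assertion we may therefore assume that $Y\geq D$, with $D$ large in terms of
$\eps$.

Let $d=\lceil2/\eps\rceil$. There are $O(Y^{\eps/2}\log Y)$ integers up to $Y$
of the form $e_0^\ell$ with $\ell\geq d$, and we set these aside. It is enough
to show that only $O_\eps((\log Y)^6)$ values $e\leq Y$ remain. Let $\Gamma$ be
a primitive group of such a degree $e$ which satisfies
\eqref{primitive_condition}, and let $M$ be a minimal normal subgroup of
$\Gamma$.

\emph{Suppose that $M$ is abelian.} Then $e=|M|=r^k$ for a prime $r$, and
$\Gamma/M$ embeds in $\GL_k(r)$. We have $k<d$, so it suffices to count the
possible $r$. Note that $r\leq D$, since $C_r$ is a composition factor of
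$\Gamma$.

If $T=C_p$, then $p=D$ divides $|\Gamma|$. Hence $r$ is a root modulo $p$ of
the monic polynomial
\[
 X\prod_{1\leq j<d}(X^j-1),
\]
whose degree is at most $d^2$. As $r\leq p$, there are at most $d^2$ choices
for $r$.

If $T$ is non-abelian, it is a composition factor of $\Gamma/M$ of order at
least $D$. By (E) it is of Lie type in characteristic $r$, and so $r$ divides
$|T|$. Alternating groups of degree greater than $8$ are not of Lie type.
Applying (B) to the action of $T$ of degree $D$, we get
$\log|T|\ll(\log Y)^2$. This leaves $O((\log Y)^2)$ choices for $r$.

\emph{Suppose that $M\cong S^k$ is non-abelian, with $k>1$.} The group $\Gamma$
permutes the $k$ factors transitively. Its image in $\Sym(k)$ is a non-trivial
quotient of $\Gamma$, and so has $T$ as a quotient. By Lemma
\ref{quotient_lemma}, $k\geq D\geq2d$. By (A), $e$ is one of the values which
were set aside.

\emph{Suppose that $M=S$ is non-abelian and simple.} Let $C$ be the centralizer
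of $S$ in $\Gamma$, so that $\Gamma/(S\times C)$ embeds in $\Out(S)$. If this
quotient is non-trivial then it is solvable, so $T=C_p$ with $p=D$ dividing
$|\Out(S)|$. But $\deg S\leq D$ by \eqref{primitive_condition}, and then (B) and
(D) give $|\Out(S)|\ll(\log D)^2$. This is impossible for large $D$. Hence
$\Gamma=S\times C$, and the simple quotient $S$ is isomorphic to $T$.

If $C\neq1$, then $C$ is transitive, being normal in a primitive group. The
transitive group $S$ centralizes $C$ and is therefore regular. This gives the
single value $e=|T|$.

If $C=1$, then $e$ is the index of a maximal subgroup of $T$, and we apply (B).
In the first alternative $T=\Alt(m)$ and $e=\binom mk\geq2^k$, where $m$ is
determined by $T$. This gives $O(\log Y)$ values. If the second alternative
occurs for some $e\leq Y$, then $\log|T|\ll(\log Y)^2$. By (C), the maximal
subgroups of $T$ then have $O((\log Y)^6)$ different indices in all.
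\end{proof}

\begin{thebibliography}{99}

\bibitem{BK85} J.~van den Berg and H.~Kesten.
Inequalities with applications to percolation and reliability.
\emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{Bl} T.~F. Bloom.
Erd\H{o}s Problem 202. \url{https://www.erdosproblems.com/202}.

\bibitem{BFV13} R.~de la Bret\`eche, K.~Ford and J.~Vandehey.
On non-intersecting arithmetic progressions.
\emph{Acta Arith.} 157 (2013), 381--392.

\bibitem{C05} Y.-G. Chen.
On disjoint arithmetic progressions.
\emph{Acta Arith.} 118 (2005), 143--148.

\bibitem{ATLAS} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and
R.~A. Wilson. \emph{Atlas of finite groups}. Oxford University Press, 1985.

\bibitem{Cr03} E.~S. Croot III.
On non-intersecting arithmetic progressions.
\emph{Acta Arith.} 110 (2003), 233--238.

\bibitem{DGWWX26} L.~Duan, Z.~Ge, B.~Wang, C.~Wang and B.~Xue.
On covering systems over finite nilpotent groups and lattices.
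arXiv:2611.03290.

\bibitem{ES68} P.~Erd\H{o}s and E.~Szemer\'edi.
On a problem of P. Erd\H{o}s and S. Stein.
\emph{Acta Arith.} 15 (1968), 85--90.

\bibitem{FS26} J.~Fornal and Y.-C. Sun.
On the problem of large gcd for disjoint residue classes.
arXiv:2607.24655.

\bibitem{GM25} M.~Garonzi and L.~Margolis.
The Herzog--Sch\"onheim conjecture for simple and symmetric groups.
arXiv:2509.25118.

\bibitem{GLT12} R.~Guralnick, M.~Larsen and P.~H. Tiep.
Representation growth in positive characteristic and conjugacy classes of
maximal subgroups. \emph{Duke Math. J.} 161 (2012), 107--137.

\bibitem{HS74} M.~Herzog and J.~Sch\"onheim.
Research problem No. 9. \emph{Canad. Math. Bull.} 17 (1974), 150.

\bibitem{H15} B.~Hough.
Solution of the minimum modulus problem for covering systems.
\emph{Ann. of Math.} (2) 181 (2015), 361--382.

\bibitem{HN19} R.~D. Hough and P.~P. Nielsen.
Covering systems with restricted divisibility.
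\emph{Duke Math. J.} 168 (2019), 3261--3295.

\bibitem{LP11} M.~J. Larsen and R.~Pink.
Finite subgroups of algebraic groups.
\emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.

\bibitem{LPS88} M.~W. Liebeck, C.~E. Praeger and J.~Saxl.
On the O'Nan--Scott theorem for finite primitive permutation groups.
\emph{J. Austral. Math. Soc. Ser. A} 44 (1988), 389--396.

\bibitem{M02} A.~Mar\'oti.
On the orders of primitive groups.
\emph{J. Algebra} 258 (2002), 631--640.

\bibitem{Me26a} M.~Menon.
Two questions on $G$-harmonic tuples. arXiv:2608.15873.

\bibitem{Me26b} M.~Menon.
The Herzog--Sch\"onheim conjecture for solvable groups. arXiv:2611.11002.

\bibitem{OH26} C.~B. Owens and G.~L.~W. Hart.
The Herzog--Sch\"onheim conjecture for almost simple groups.
arXiv:2612.23369.

\bibitem{S04} Z.-W. Sun.
On the Herzog--Sch\"onheim conjecture for uniform covers of groups.
\emph{J. Algebra} 273 (2004), 153--175.

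\end{thebibliography}

\end{document}
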